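\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\frakC}{\mathfrak{C}}
\newcommand{\cate}{\mathcal{E}}
\newcommand{\catt}{\mathcal{T}}
\newcommand{\genI}{\mathcal{I}}
\newcommand{\genJ}{\mathcal{J}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\ub}{\underline{b}}
\newcommand{\uc}{\underline{c}}
\newcommand{\ud}{\underline{d}}
\newcommand{\dc}{\binom{\ud}{\uc}}
\newcommand{\prope}{\mathbf{PROP}^{\frakC}_{\cate}}
\DeclareMathOperator{\Path}{Path}
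\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A Short Proof of the Model Structure on Colored PROPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnson and Yau showed that colored PROPs over a suitable monoidal model category form a model category, and that algebras over a cofibrant colored PROP are homotopy invariant. We give a short, self-contained proof under the same hypotheses. Free PROPs and all colimits of PROPs are obtained from one colimit formula in the base category, whose indexing category never has to be computed. No graphs, operads, or monads are needed.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

A PROP \cite{maclane} records operations with several inputs and several outputs, such as those of a bialgebra or a field theory. In a \emph{colored} PROP the inputs and outputs carry labels from a set $\frakC$, so that structures on a whole family of objects can be described. Following Boardman and Vogt \cite{bv}, one expects algebras over a cofibrant PROP to be transferable along weak equivalences. Johnson and Yau \cite{jy} made this precise by constructing a model structure on colored PROPs. Our aim is to simplify the proof of their theorem.

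We first recall what the existing proofs require. The homotopical input is Quillen's path object argument \cite[II.4]{quillen}, which is short. Before it can be applied, one needs free PROPs and colimits of PROPs, and most of the work lies there. The base category is not assumed to be locally presentable, so the adjoint functor theorem does not supply them directly. Johnson and Yau, like Fresse \cite{fresse} in the case of one color, rely on the construction of the free PROP on a $\Sigma$-bimodule from directed graphs. The shortest later proof known to us identifies PROPs with the algebras over a colored operad, whose composition is graph substitution (\cite[Chapter 14]{yj}, \cite[Section 6]{caviglia}), and then applies the argument of Berger and Moerdijk \cite[Theorem 2.1]{bm07}. For this one must build the operad, identify its algebras, form the free algebra monad, and obtain colimits from reflexive coequalizers \cite[Section 3]{ps}. We replace all of these steps by Proposition \ref{prop:presentation}, which is proved directly from the definition of a PROP.

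Here is the main theorem, which is \cite[Theorem 1.1]{jy}. Its hypotheses are explained at the start of Section \ref{sec:model}.

\begin{theorem}[Projective Model Structure]
\label{thm:model}
Let $\cate$ be a strongly cofibrantly generated symmetric monoidal model category that has a symmetric monoidal fibrant replacement functor. Assume one of the following.
\begin{enumerate}
\item The unit is cofibrant and $\cate$ has a cocommutative interval.
\item $\cate$ has functorial path data.
\end{enumerate}
For every non-empty set $\frakC$, the entrywise weak equivalences and entrywise fibrations determine a strongly cofibrantly generated model structure on the category $\prope$ of $\frakC$-colored PROPs over $\cate$.
\end{theorem}

The idea is to avoid deciding when two formal composites of generators are equal. Each formal composite $t$ has an associated tensor product $|t|$ of generating objects. We declare a map $|t|\to|t'|$ of $\cate$ to be a morphism $t\to t'$ if it commutes with evaluation in \emph{every} PROP that receives the generators and satisfies the given relations. This defines a small category, and the colimit of the objects $|t|$ over it is the PROP we want. Its operations, its axioms, and its universal property can all be read off from the definition.

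For sets, this is Birkhoff's construction of a free algebra as terms modulo the identities that hold in all models \cite{birkhoff}. The existence of free objects and colimits is not new; it also follows from the iterative constructions of Kelly \cite{kelly} and of Fiore and Hur \cite{fh}. Formulas by a single colimit appear in the work of Batanin and Berger \cite{bb} and of Blans and Linskens \cite{bl}, where the indexing category is built from a given polynomial monad or operad. Our contribution is to define the indexing category by Birkhoff's condition instead, so that no such encoding is required. The homotopical part of our proof is the usual path object argument, in the form found in \cite[Lemma B.2]{schwede} and \cite[Section 3]{jy}, and we include it in full.

We also prove the homotopy invariance theorem \cite[Theorem 1.2]{jy}. For a family $X=\{X_c\}_{c\in\frakC}$ in $\cate$ and a finite non-empty sequence of colors $\uc=(c_1,\ldots,c_n)$, write $X_{\uc}=X_{c_1}\otimes\cdots\otimes X_{c_n}$, and likewise for families of maps.

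\begin{theorem}[Homotopy Invariance]
\label{thm:invariance}
In the situation of Theorem \ref{thm:model}, let $\sfP$ be a cofibrant $\frakC$-colored PROP and $f=\{f_c\colon X_c\to Y_c\}_{c\in\frakC}$ a family of maps.
\begin{enumerate}
\item If every $Y_{\uc}$ is fibrant and every $f_{\uc}$ is an acyclic cofibration, then for each $\sfP$-algebra structure on $X$ there is one on $Y$ making $f$ a morphism of $\sfP$-algebras.
\item If every $X_{\uc}$ is cofibrant and every $f_{\uc}$ is an acyclic fibration, then for each $\sfP$-algebra structure on $Y$ there is one on $X$ making $f$ a morphism of $\sfP$-algebras.
\end{enumerate}
\end{theorem}

Here the argument is that of \cite[Theorem 3.5]{bm03} and \cite[Section 4]{jy}, with shorter verifications. The separate result of \cite{jy} on model structures for categories of $\sfP$-algebras is not considered in this paper.

Section \ref{sec:props} defines colored PROPs and constructs them from generators and relations. Theorem \ref{thm:model} is proved in Section \ref{sec:model}, and Theorem \ref{thm:invariance} in Section \ref{sec:invariance}. Apart from elementary category theory and the model category axioms, we use only two standard results, both stated in Section \ref{sec:model}.

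%%%%%%%%%%%%%%%%%%%%%%%
\section{Colored PROPs}
\label{sec:props}
%%%%%%%%%%%%%%%%%%%%%%%

In this section $(\cate,\otimes,I)$ is any locally small, complete and cocomplete, closed symmetric monoidal category, with internal hom $Y^X$. We suppress associativity isomorphisms. Since $\otimes$ preserves colimits in each variable, any small diagrams $D_k\colon\catt_k\to\cate$ satisfy
\begin{equation}
\label{eq:fubini}
\colim_{\catt_1}D_1\otimes\cdots\otimes\colim_{\catt_n}D_n
\;\cong\;\colim_{\catt_1\times\cdots\times\catt_n}\,(D_1\otimes\cdots\otimes D_n).
\end{equation}

\subsection{Operations and axioms}

We use the description of PROPs by structure maps and commutative diagrams given in \cite[Section 2]{jy}. A \textbf{profile} is a finite non-empty sequence in $\frakC$, and a \textbf{sort} is a pair $\dc$ of profiles. A \textbf{magma} is a family $\sfP=\{\sfP(s)\}$ of objects of $\cate$, indexed by the sorts, together with maps
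\begin{align*}
(\sigma;\tau)&\colon\ \sfP\tbinom{\ud}{\uc}\to\sfP\tbinom{\sigma\ud}{\uc\tau}
&&\text{(action of permutations $\sigma,\tau$)},\\
\circ&\colon\ \sfP\tbinom{\ud}{\ub}\otimes\sfP\tbinom{\ub}{\uc}\to\sfP\tbinom{\ud}{\uc}
&&\text{(vertical composition)},\\
\ast&\colon\ \sfP\tbinom{\ud}{\uc}\otimes\sfP\tbinom{\ud'}{\uc'}\to\sfP\tbinom{\ud,\ud'}{\uc,\uc'}
&&\text{(horizontal composition)}.
\end{align*}
We write any one of these \textbf{operations} as $\omega_\sfP\colon\sfP(s_1)\otimes\cdots\otimes\sfP(s_n)\to\sfP(s)$. A \textbf{morphism} of magmas is a family of maps commuting with the operations.

Given a set of symbols, each with a sort, \textbf{terms} are defined inductively. Each symbol is a term. If $\omega$ is as above and $t_k$ is a term of sort $s_k$ for each $k$, then the formal expression $\omega(t_1,\ldots,t_n)$ is a term of sort $s$. The terms form a set.

A \textbf{word} is a term in variables $x_1,\ldots,x_n$ in which each variable occurs exactly once. If $x_k$ has sort $s_k$ and the word $w$ has sort $s$, then in each magma $w$ defines a map
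\[
w_\sfP\colon\sfP(s_1)\otimes\cdots\otimes\sfP(s_n)\to\sfP(s).
\]
It first permutes the factors into the order in which the variables occur in $w$, and then applies the operations. Morphisms of magmas commute with these maps.

\begin{definition}
\label{def:prop}
A \textbf{$\frakC$-colored PROP} is a magma $\sfP$ such that $w_\sfP=w'_\sfP$ for each of the following axioms $w=w'$, with all sorts and permutations for which both sides are defined:
\begin{align*}
(1;1)x&=x, & (\sigma';\tau')(\sigma;\tau)x&=(\sigma'\sigma;\tau\tau')x,\\
(x\circ y)\circ z&=x\circ(y\circ z), & (x\ast y)\ast z&=x\ast(y\ast z),\\
(1;\tau^{-1})x\circ(\tau;1)y&=x\circ y, & (\sigma;1)x\circ(1;\tau)y&=(\sigma;\tau)(x\circ y),
\end{align*}
\begin{align*}
(\sigma;\tau)x\ast(\sigma';\tau')y&=(\sigma\times\sigma';\tau\times\tau')(x\ast y),\\
(x\ast y)\circ(x'\ast y')&=(x\circ x')\ast(y\circ y').
\end{align*}
The category $\prope$ consists of these PROPs and the magma morphisms between them.
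\end{definition}

All we use about this list is that each axiom equates two words in the same variables. Below, monoidal functors are lax, as in \cite[2.4]{bm03}.

\begin{lemma}
\label{lem:entrywise}
\leavevmode
\begin{enumerate}
\item Small limits and filtered colimits exist in $\prope$ and are formed entrywise.
\item A symmetric monoidal functor $G\colon\cate\to\cate$, applied entrywise, is an endofunctor of $\prope$. Monoidal natural transformations give natural morphisms of PROPs.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The entrywise limit $\sfL$ of a diagram $\{\sfP_i\}$ has unique operations for which the projections are morphisms. The axioms, and the condition that a family of maps into $\sfL$ be a morphism, can be tested after composing with the projections. So $\sfL$ is the limit in $\prope$. If $\sfL$ is the entrywise colimit of a filtered diagram, then \eqref{eq:fubini} and finality of the diagonal give
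\[
\sfL(s_1)\otimes\cdots\otimes\sfL(s_n)\cong\colim_i\,\bigl(\sfP_i(s_1)\otimes\cdots\otimes\sfP_i(s_n)\bigr),
\]
and the same argument applies with the coprojections.

(2) Let $\phi\colon GX_1\otimes\cdots\otimes GX_n\to G(X_1\otimes\cdots\otimes X_n)$ be the structure maps, and put $\omega_{G\sfP}=G(\omega_\sfP)\phi$. Because $\phi$ is natural, associative, and symmetric, $w_{G\sfP}=G(w_\sfP)\phi$ for every word $w$. Hence $G\sfP$ satisfies the axioms. Natural transformations compatible with $\phi$ commute with these operations.
\end{proof}

\subsection{Generators and relations}

Fix a set of symbols, called \textbf{generators}, and for each generator $v$ a sort and an object $|v|$ of $\cate$. Assign an object to every term by
\[
|\omega(t_1,\ldots,t_n)|=|t_1|\otimes\cdots\otimes|t_n|.
\]
A \textbf{valuation} $h$ in a magma $\sfP$ consists of a map $h_v\colon|v|\to\sfP(s)$ for each generator $v$, where $s$ is the sort of $v$. It extends to all terms by
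\begin{equation}
\label{eq:valuation}
h_{\omega(t_1,\ldots,t_n)}=\omega_\sfP\,(h_{t_1}\otimes\cdots\otimes h_{t_n}).
\end{equation}
Substituting terms $t_1,\ldots,t_n$ for the variables of a word $w$ gives a term $w(\vec t\,)$. The permutation of factors used to define $w_\sfP$ gives an isomorphism $\pi_w\colon|t_1|\otimes\cdots\otimes|t_n|\to|w(\vec t\,)|$ that does not depend on $\sfP$ or $h$. By \eqref{eq:valuation} and naturality of the symmetry,
\begin{equation}
\label{eq:word}
h_{w(\vec t\,)}\,\pi_w=w_\sfP\,(h_{t_1}\otimes\cdots\otimes h_{t_n}).
\end{equation}

A \textbf{relation} $u\colon t\to t'$ consists of two terms of the same sort and an arbitrary map $u\colon|t|\to|t'|$ in $\cate$. A valuation $h$ \textbf{satisfies} it if $h_{t'}u=h_t$. A \textbf{solution} of a set $R$ of relations is a PROP together with a valuation in it that satisfies every member of $R$.

\begin{proposition}
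\label{prop:presentation}
Every set $R$ of relations has an initial solution $(\sfL,\ell)$. That is, for each solution $(\sfP,h)$ there is a unique morphism $\varphi\colon\sfL\to\sfP$ with $\varphi\ell_v=h_v$ for all generators $v$.
\end{proposition}

\begin{proof}
Let $\catt_s$ be the category whose objects are the terms of sort $s$, and whose morphisms $t\to t'$ are the relations satisfied by \emph{every} solution of $R$. These are closed under composition in $\cate$ and include the identities. They form a subset of $\cate(|t|,|t'|)$, so $\catt_s$ is small. Define
\[
\sfL(s)=\colim_{t\in\catt_s}\,|t|,
\]
with coprojections $\ell_t\colon|t|\to\sfL(s)$. By \eqref{eq:fubini}, the maps $\ell_{t_1}\otimes\cdots\otimes\ell_{t_n}$ form a colimit cocone for $\sfL(s_1)\otimes\cdots\otimes\sfL(s_n)$. In particular, they are jointly epic.

\emph{Operations.} If each $u_k\colon t_k\to t'_k$ is a morphism of $\catt_{s_k}$, then by \eqref{eq:valuation} the map $u_1\otimes\cdots\otimes u_n$ is a morphism $\omega(t_1,\ldots,t_n)\to\omega(t'_1,\ldots,t'_n)$ of $\catt_s$. So the maps $\ell_{\omega(t_1,\ldots,t_n)}$ form a cocone on $\catt_{s_1}\times\cdots\times\catt_{s_n}$, and there is a unique $\omega_\sfL$ with
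\[
\ell_{\omega(t_1,\ldots,t_n)}=\omega_\sfL\,(\ell_{t_1}\otimes\cdots\otimes\ell_{t_n}).
\]
Thus $\sfL$ is a magma, and the maps $\ell_t$ are the extension \eqref{eq:valuation} of the valuation $\{\ell_v\}$. This valuation satisfies every morphism of every $\catt_s$, and so it satisfies $R$.

\emph{Axioms.} Let $w=w'$ be an axiom, and let $t_1,\ldots,t_n$ be terms of the appropriate sorts. By \eqref{eq:word}, every solution satisfies the relation $\pi_{w'}\pi_w^{-1}\colon w(\vec t\,)\to w'(\vec t\,)$. Hence so does $\ell$. By \eqref{eq:word} for $\ell$, this says that $w_\sfL$ and $w'_\sfL$ agree on $\ell_{t_1}\otimes\cdots\otimes\ell_{t_n}$. Therefore $w_\sfL=w'_\sfL$, and $(\sfL,\ell)$ is a solution.

\emph{Universal property.} If $(\sfP,h)$ is a solution, then the maps $h_t$ form a cocone on $\catt_s$, by the definition of $\catt_s$. So there is a unique family $\varphi$ with $\varphi\ell_t=h_t$ for all terms $t$. It is a morphism, since $\varphi\,\omega_\sfL$ and $\omega_\sfP(\varphi\otimes\cdots\otimes\varphi)$ both restrict to $h_{\omega(t_1,\ldots,t_n)}$ along $\ell_{t_1}\otimes\cdots\otimes\ell_{t_n}$. Finally, a morphism $\psi$ with $\psi\ell_v=h_v$ for all generators has $\psi\ell_t=h_t$ for all terms, by induction. So $\psi=\varphi$.
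\end{proof}

\begin{corollary}
\label{cor:colimits}
For each sort $s$, the functor $\sfP\mapsto\sfP(s)$ has a left adjoint $F_s\colon\cate\to\prope$. The category $\prope$ has all small colimits.
\end{corollary}

\begin{proof}
For $F_sK$, take one generator $v$ of sort $s$ with $|v|=K$, and no relations. For the colimit of a diagram $\{\sfP_i\}$, take generators $v_{i,s}$ of sort $s$ with $|v_{i,s}|=\sfP_i(s)$. As relations take the operations $\omega_{\sfP_i}\colon\omega(v_{i,s_1},\ldots,v_{i,s_n})\to v_{i,s}$ and the entries $v_{i,s}\to v_{j,s}$ of the maps in the diagram. A solution is then exactly a cocone in $\prope$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model structure on colored PROPs}
\label{sec:model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section proves Theorem \ref{thm:model}. From now on $\cate$ is also a model category satisfying the pushout-product axiom. We need that axiom only through two special cases of its adjoint form.
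\begin{itemize}
\item[(P1)] If $Z$ is fibrant and $i$ is a cofibration, then $Z^i$ is a fibration, and it is acyclic if $i$ is.
\item[(P2)] If $K$ is cofibrant and $p$ is an acyclic fibration, then $p^K$ is an acyclic fibration.
\end{itemize}

\begin{definition}
The hypotheses of Theorem \ref{thm:model} have the following meaning.
\begin{itemize}
\item An object $K$ is \emph{small} if $\Hom(K,-)$ preserves colimits of $\lambda$-sequences for all sufficiently large regular cardinals $\lambda$. A model category is \emph{strongly cofibrantly generated} if there are sets $\genI$ and $\genJ$ of maps with small sources such that the acyclic fibrations, respectively the fibrations, are the maps with the right lifting property against $\genI$, respectively $\genJ$.
\item A \emph{symmetric monoidal fibrant replacement functor} is a symmetric monoidal functor $Q$ with fibrant values, together with a monoidal natural weak equivalence $\eta\colon\Id\to Q$.
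\item \emph{Functorial path data} consist of a symmetric monoidal functor $\Path$ and monoidal natural transformations $e\colon\Id\to\Path$ and $d_0,d_1\colon\Path\to\Id$. For fibrant $Z$, we require that $e$ be a weak equivalence, that $d_0e=d_1e=1$, and that $(d_0,d_1)\colon\Path Z\to Z\times Z$ be a fibration.
\item A \emph{cocommutative interval} is a factorization $I\sqcup I\xrightarrow{\alpha}H\xrightarrow{\beta}I$ of the fold map in the category of coassociative cocommutative comonoids, with $\alpha$ a cofibration and $\beta$ a weak equivalence.
\end{itemize}
\end{definition}

\providecommand{\Hom}{\operatorname{Hom}}

The two standard results we use are these.
\begin{itemize}
\item[(S1)] \cite[1.2.10]{hovey} A map in a model category is a weak equivalence if and only if it becomes invertible in the homotopy category.
\item[(S2)] \cite[10.5.16]{hir} Let $\mathcal{K}$ be a set of maps with small sources in a cocomplete category, and let $\mathcal{R}$ be the class of maps with the right lifting property against $\mathcal{K}$. Then every map factors functorially as $pj$, where $p\in\mathcal{R}$ and $j$ has the left lifting property against $\mathcal{R}$.
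\end{itemize}

As in \cite{bm07,jy}, the first alternative in Theorem \ref{thm:model} is a case of the second.

\begin{lemma}
\label{lem:interval}
If $I$ is cofibrant, a cocommutative interval gives functorial path data.
\end{lemma}

\begin{proof}
Put $\Path Z=Z^H$. This functor is symmetric monoidal by means of
\[
Y^H\otimes Z^H\to(Y\otimes Z)^{H\otimes H}\to(Y\otimes Z)^H.
\]
The comonoid map $\beta$ and the two components $\alpha_0,\alpha_1\colon I\to H$ of $\alpha$ induce monoidal transformations $e,d_0,d_1$ with $d_0e=d_1e=1$. Since $I$ is cofibrant and $\beta\alpha_0=1$, the map $\alpha_0$ is an acyclic cofibration. For fibrant $Z$, (P1) shows that $(d_0,d_1)=Z^\alpha$ is a fibration and that $d_0=Z^{\alpha_0}$ is a weak equivalence. So $e$ is a weak equivalence.
\end{proof}

We may therefore assume that $Q$ and $\Path$ are given. By Lemma \ref{lem:entrywise}, they act on PROPs, and $\eta,e,d_0,d_1$ are natural morphisms of PROPs. Call a morphism of PROPs a \emph{fibration} or a \emph{weak equivalence} if all of its entries are such.

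\begin{lemma}
\label{lem:acyclic}
If a morphism of PROPs $j\colon\sfA\to\sfB$ has the left lifting property against all fibrations, then it is a weak equivalence.
\end{lemma}

\begin{proof}
Lifting $j$ against the fibration from $Q\sfA$ to the terminal PROP gives $r\colon\sfB\to Q\sfA$ with $rj=\eta_\sfA$. Put $g=Q(j)r$. Then $gj=\eta_\sfB j$, so the square
\[
\xymatrix@C=4pc{
\sfA\ar[r]^-{e\eta_\sfB j}\ar[d]_-{j} & \Path Q\sfB\ar[d]^-{(d_0,d_1)}\\
\sfB\ar[r]_-{(g,\eta_\sfB)}\ar@{.>}[ur]^-{k} & Q\sfB\times Q\sfB
}
\]
commutes and has a lift $k$. The maps $d_0$ and $d_1$ are weak equivalences, being left inverse to $e$. Since $d_1k=\eta_\sfB$, the map $k$ is a weak equivalence, and hence so is $g=d_0k$. Thus both $rj$ and $Q(j)r$ are weak equivalences. Each entry of $r$ therefore has a right inverse and a left inverse in the homotopy category of $\cate$. By (S1), $r$ is a weak equivalence, and then so is $j$.
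\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
The category $\prope$ is complete and cocomplete by Lemma \ref{lem:entrywise} and Corollary \ref{cor:colimits}. Define the cofibrations by the left lifting property against acyclic fibrations. The two-out-of-three axiom, the retract axiom, and one lifting axiom are then immediate.

Let $\genI'$ and $\genJ'$ be the sets of maps $F_s(i)$, where $s$ is any sort and $i$ lies in $\genI$ or $\genJ$, respectively. By adjunction, the right lifting property against $\genI'$ characterizes the acyclic fibrations, and that against $\genJ'$ characterizes the fibrations. The sources of these maps are small, because $\Hom(F_sK,\sfP)\cong\cate(K,\sfP(s))$ and $\sfP\mapsto\sfP(s)$ preserves filtered colimits.

By (S2) for $\genI'$, every morphism is a cofibration followed by an acyclic fibration. By (S2) for $\genJ'$, every morphism factors as $pj$, where $p$ is a fibration and $j$ has the left lifting property against fibrations. This $j$ is a cofibration, and it is acyclic by Lemma \ref{lem:acyclic}.

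Finally, factor an acyclic cofibration $i$ as $pj$ in the second way. Then $p$ is acyclic, so $i$ lifts against $p$, which exhibits $i$ as a retract of $j$. Hence $i$ has the left lifting property against fibrations. This proves the remaining axiom, and $\genI'$ and $\genJ'$ are the required generating sets.
\end{proof}

\begin{remark}
The proof applies unchanged to any set of sorts, any set of operations, and any set of axioms that equate two words in the same variables. Operations with $n=0$ are allowed, with the empty tensor product read as $I$; only for these do the unit constraints of the monoidal functors and the counit of $H$ play a role. So one may add empty profiles, identities, or the axiom that $x\ast y$ and $y\ast x$ differ by block permutations. One may also omit $\ast$ or $\circ$, which gives the model structures on the vPROPs and hPROPs of \cite{jy}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
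\section{Homotopy invariance of algebras}
\label{sec:invariance}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to prove Theorem \ref{thm:invariance}. The \emph{endomorphism PROP} of $X=\{X_c\}$ has entries $E_X\dc=X_{\ud}^{X_{\uc}}$. Its operations are permutation of tensor factors, composition, and tensor product of maps. A \emph{$\sfP$-algebra} structure on $X$ is a morphism $\lambda_X\colon\sfP\to E_X$.

For $f\colon X\to Y$, define the entries of $E_f$ by the pullbacks
\begin{equation}
\label{eq:pullback}
\vcenter{\xymatrix@C=3pc{
E_f\dc\ar[r]\ar[d] & X_{\ud}^{X_{\uc}}\ar[d]^-{f_*}\\
Y_{\ud}^{Y_{\uc}}\ar[r]^-{f^*} & Y_{\ud}^{X_{\uc}},
}}
\end{equation}
where $f_*$ and $f^*$ are induced by $f_{\ud}$ and $f_{\uc}$. The family $f$ is a \emph{morphism of $\sfP$-algebras} if $f_*\lambda_X=f^*\lambda_Y$ in each entry.

\begin{lemma}
\label{lem:relative}
The family $E_f$ is a PROP, and its projections to $E_X$ and $E_Y$ are morphisms.
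\end{lemma}

\begin{proof}
The map $E_f\to E_X\times E_Y$ is an entrywise monomorphism. It is enough to show that the operations of $E_X\times E_Y$ restrict to $E_f$, since the axioms are then inherited. A map $K\to E_f\dc$ is a pair of maps $a\colon K\otimes X_{\uc}\to X_{\ud}$ and $b\colon K\otimes Y_{\uc}\to Y_{\ud}$ such that
\[
f_{\ud}\,a=b\,(1\otimes f_{\uc}).
\]
Permutations preserve this condition, by naturality of the symmetry. Horizontal composition preserves it, because a tensor product of commutative squares commutes. For vertical composition, let $(a,b)$ and $(a',b')$ be such pairs, of sorts $\binom{\ud}{\ub}$ and $\binom{\ub}{\uc}$. Then
\[
f_{\ud}\,a\,(1\otimes a')=b\,(1\otimes f_{\ub}\,a')=b\,(1\otimes b')(1\otimes1\otimes f_{\uc}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariance}]
In case (1), the map $f^*$ in \eqref{eq:pullback} is an acyclic fibration by (P1). So its base change $E_f\to E_X$ is an acyclic fibration of PROPs. As $\sfP$ is cofibrant, $\lambda_X$ lifts to a morphism $\sfP\to E_f$. Let $\lambda_Y$ be the composite of this lift with $E_f\to E_Y$. Then $f_*\lambda_X=f^*\lambda_Y$, as required.

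In case (2), the map $f_*$ is an acyclic fibration by (P2), and hence so is $E_f\to E_Y$. Lift $\lambda_Y$ to $E_f$ and project to $E_X$.
\end{proof}

\end{document}
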